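\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\PP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\jet}{\mathbf j}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\noindent{\LARGE\bf Wave Packets and the ILH Lie Group of Fourier
Integral Operators on an Open Manifold}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} We give a short proof of the theorem of Eichhorn
and Schmid that the invertible uniform Fourier integral operators on an open
manifold of bounded geometry form an ILH Lie group. Matrix elements between
wave packets parametrize the whole group, and in this parametrization the
product is a differential expression. No gluing and no spectral hypothesis
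are needed. The Sobolev weights on the symbols in the original construction
must be changed, and we show why.

\bigskip
\noindent{\bf Contents:}

1. Introduction

2. Sobolev Calculus under Bounded Geometry

3. Contact Transformations of the Cosphere Bundle

4. A Global Symbol for Uniform Fourier Integral Operators

5. The ILH Lie Group $(\U\Psi^{0,k})_*$

6. The ILH Lie Group of Invertible Fourier Integral Operators

\section{Introduction}

Groups of operators enter the theory of integrable systems through their
coadjoint orbits. The periodic KdV equation, for instance, can be treated by
means of a group of Fourier integral operators \cite{ARS3}. Like
diffeomorphism groups, such groups lose derivatives under left translation
once they are completed in a Sobolev norm. Omori's ILH Lie groups \cite{Om}
keep track of this loss. For compact manifolds, Adams, Ratiu and Schmid
\cite{ARS1}, \cite{ARS2} introduced ILH structures on invertible
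pseudodifferential operators ($\Psi$DOs) and Fourier integral operators
(FIOs). Fr\'echet Lie group structures are due to Omori, Maeda, Yoshioka and
Kobayashi \cite{OMYK}. The ILH theorem for open manifolds is that of Eichhorn
and Schmid \cite[Theorem 7.12]{ES}. It assumes bounded geometry and a
spectral gap for the Laplacian on 1-forms of the cosphere bundle $S$.

Both \cite{ARS2} and \cite{ES} start from the exact sequence
\begin{equation}\label{seq}
 I\longrightarrow(\U\Psi^{0,k})_*\longrightarrow(\U F^{0,k})_*
 \longrightarrow\D^\infty_{\theta,0}\longrightarrow e .
\end{equation}
Its terms are the invertible uniform $\Psi$DOs and FIOs of order $0$ modulo
order $-k-1$, and the contact transformations. These authors build a chart
from generating functions, quantize it to a local section, glue translates
of the section, and complete the result.

We instead assign to an operator $A$ with canonical transformation $f$ the
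first $k+1$ coefficients of the expansion
\[
 \lambda^{n/2}\langle Ae_{\lambda z},e_{f(\lambda z)}\rangle
 \sim\sigma_0(z)+\lambda^{-1}\sigma_{-1}(z)+\cdots,\qquad z\in S,
\]
where $e_z$ is the Gaussian wave packet at the covector $z$. These are
ordinary functions on $S$, however far $f$ is from the identity. So the
middle term of (\ref{seq}) is, as a set, a product. Stationary phase gives
the form of the group law, and all its differentiability properties follow
from one composition lemma. The contact group is handled by the inverse
function theorem. There we invert only $1+\Delta$, so the spectral hypothesis
can be dropped.

One point of \cite{ES} has to be corrected. At level $t$, the kernel of
(\ref{seq}) is there given the topology in which the symbol of degree $-j$ is
measured in $H^{t-2-k-j}$. For $n\ge2$ and $k\ge1$ no group topology on
$(\U F^{0,k})_*$ induces this one (Proposition 6.3). We use $H^{t-2-2j}$. The
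two choices agree for $k=0$. For every $k$ they have the same inverse limit
and isomorphic model spaces. With the completions so defined we prove all
assertions of \cite[Theorem 7.12]{ES}, with $C^\infty$ in place of $C^t$.

Several ideas are borrowed. Wave packets were applied to FIOs by C\'ordoba
and Fefferman \cite{CF}, and for $f=e$ our symbol is a version of Berezin's
covariant symbol \cite{Be}. Laptev, Safarov and Vassiliev \cite{LSV} showed
that complex phases describe FIOs globally; Safarov \cite{Sa} derives from
this a composition formula for principal symbols. The semidirect product in
section 3, the device of adjoining $d\beta$ to the contact condition
$\beta=0$, and the role of $1+\Delta$ go back to Omori \cite{Om} and are also
used in \cite{ES}; see \cite{EP} for an account. Lemma 2.1 is a form of the
classical $\omega$-lemma \cite{EM}, \cite{IKT}. Lemma 5.1 is the Vey property
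proved by Bordemann, Neumaier and Waldmann \cite{BNW}. We prove both lemmas
here. We assume Sobolev theory under bounded geometry, Eichhorn's full
diffeomorphism group, and H\"ormander's local calculus. From \cite{ES} we take
only definitions.

Section 2 contains a criterion for ILH Lie groups, which section 3 applies to
contact transformations. Section 4 constructs the symbol and its product
formula. Section 5 treats $\Psi$DOs. Section 6 assembles the main result,
Theorem 6.2.

\section{Sobolev Calculus under Bounded Geometry}

Throughout, $(M^n,g)$ is open and satisfies
\[
 (I)\quad r_{inj}(M)>0,\qquad\qquad
 (B_\infty)\quad|\nabla^iR^g|\le C_i\ \text{ for all }i .
\]
Let $p:T^*M\setminus0\to M$ be the projection, $\theta$ the canonical 1-form,
and $S$ the unit cosphere bundle with the Sasaki metric. Then $S$ also
satisfies $(I)$ and $(B_\infty)$ \cite[p.~165]{ES1}. Writing $\theta=\xi\,dx$
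over normal charts, one sees that $\theta|_S$ has bounded derivatives and
that $\theta\wedge(d\theta)^{n-1}$ is bounded away from zero.

We write $H^s$ for the $L^2$ Sobolev space of functions or tensor fields on
$S$, with $s$ an integer. For functions this is $\Omega^{0,2,s}(S)$ in the
notation of \cite{ES}. By $C_b^\infty$ we mean that all derivatives are
bounded. For $s\ge n$, that is, $s>\frac12\dim S$, put
\[
 \A^s=C_b^\infty+H^s .
\]
We regard $\A^s$ as a Hilbert manifold whose components are the cosets of
$H^s$. Then $C_b^\infty=\bigcap_s\A^s$ is dense in each $\A^s$. We use three
standard facts (see \cite{Ei2}, \cite{Sh}).

\begin{itemize}
\item[(S1)] $C_c^\infty$ is dense in $H^s$. For $s\ge n$ the space $H^s$
embeds in the bounded continuous functions, and multiplication
$H^s\times H^{s'}\to H^{s'}$ is continuous for $0\le s'\le s$.
\item[(S2)] On functions and forms, $(1+\Delta)^{m/2}:H^{s+m}\to H^s$ is an
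isomorphism for all integers $s,m$.
\item[(S3)] Let $w_0\in(\A^s)^N$, and let $P(z,w)$ have bounded derivatives
of all orders on $\{|w-w_0(z)|<\varepsilon\}$. Then the {\em superposition}
$w\mapsto P(\cdot,w)\in\A^s$ is smooth near $w_0$. The same holds for tensor
fields.
\end{itemize}

For $t\ge n+1$ let $\D^t$ be the identity component of Eichhorn's group of
$H^t$ diffeomorphisms of $S$. By \cite{Ei1}, \cite{ES1} it is a topological
group and a smooth Hilbert manifold, with charts
\begin{equation}\label{chart}
 X\longmapsto(\exp X)\circ f_0,\qquad X\in H^t(TS),\quad
 \|X\|_{H^{n+1}}<\varepsilon ,
\end{equation}
where $f_0$ is smooth with bounded derivatives. Every element is a finite
product of maps $\exp X$. Hence compactly supported smooth $f_0$ are dense,
and we use only these as centres. In particular an element of $\D^t$ is
locally $H^t$ and is the exponential of an $H^t$ field outside a compact set.
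So the chart (\ref{chart}) at level $t$ is the restriction of the one at
level $n+1$.

To work with functions only, we fix finitely many vector fields $V_\nu$ and
1-forms $\omega^\nu$ of class $C_b^\infty$ such that
$X=\sum\omega^\nu(X)V_\nu$ for all $X$. To obtain them, take a uniformly
locally finite normal atlas and cutoffs with $\sum\chi_i^2=1$ and uniformly
bounded derivatives. Split the atlas into finitely many families of disjoint
charts, and sum $\chi_i\,\partial/\partial z_i^a$ and $\chi_i\,dz_i^a$ over
each family. We write $V^\alpha$ for a product of $|\alpha|$ of the $V_\nu$.
The chain rule reads
\begin{equation}\label{chain}
 V_\nu(w\circ f)=\sum_\mu J_\nu^\mu(f)\,(V_\mu w)\circ f,\qquad
 J^\mu_\nu(f)=(f^*\omega^\mu)(V_\nu).
\end{equation}
By (S3), $J^\mu_\nu:\D^t\to\A^{t-1}$ is smooth.

\hd{Lemma 2.1.}{\it For $0\le s\le t$ and $r\ge0$, the map
$(w,f)\mapsto w\circ f$ is $C^r$ from $H^{s+r}\times\D^t$ to $H^s$. If
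$s\ge n$, it is also $C^r$ from $\A^{s+r}\times\D^t$ to $\A^s$.}

\hd{Proof.}Put $C_fw=w\circ f$. By change of variables, $C_f$ is bounded on
$L^2$, locally uniformly in $f$. For $w\in C_c^\infty$ it depends
continuously on $f$. This gives the case $r=s=0$. Induction on $s$, using
(\ref{chain}) and (S1), gives the case $r=0$.

Along a segment $f_\tau$ in a chart we have
\[
 C_{f_1}w-C_{f_0}w=\int_0^1\sum_\mu\omega^\mu(\dot f_\tau)\,
 C_{f_\tau}V_\mu w\;d\tau ,
\]
first for $w\in C_c^\infty$ and then, in $H^s$, for $w\in H^{s+1}$. The
factor $\omega^\mu(\dot f)\in H^t$ is linear in $\dot f$ and smooth in $f$.
Hence $f\mapsto C_f\in L(H^{s+1},H^s)$ is locally Lipschitz. By induction on
$r\ge1$, the same formula shows that $f\mapsto C_f\in L(H^{s+r},H^s)$ is
$C^{r-1}$, and that the other partial derivative,
$\dot f\mapsto\sum\omega^\mu(\dot f)C_fV_\mu w$, is $C^{r-1}$ in $(w,f)$.
This proves the first claim. The second follows because $f\mapsto b\circ f$
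is smooth for $b\in C_b^\infty$, by (S3). \fin

Let $G^t$, $t\ge t_0$, be a decreasing sequence of groups, and give
$G^\infty=\bigcap G^t$ the inverse limit topology. We call $\{G^\infty,G^t\}$
an {\em ILH Lie group} (cf.\ \cite{Om}, \cite{ARS3}) if the following hold
for all $t\ge t_0$ and $r\ge0$.

\begin{itemize}
\item[(L1)] $G^t$ is a topological group and a smooth Hilbert manifold. The
inclusion $G^{t+1}\subset G^t$ is smooth, and $G^\infty$ is dense in $G^t$.
\item[(L2)] Some atlas of $G^{t_0}$ restricts to an atlas of every $G^t$.
\item[(L3)] Multiplication $G^{t+r}\times G^t\to G^t$ and inversion
$G^{t+r}\to G^t$ are $C^r$.
\item[(L4)] The right translations $R_y$ of $G^t$ are smooth, and
$(\xi,y)\mapsto TR_y\,\xi$ is $C^r$ from $TG^{t+r}\times G^t$ to $TG^t$.
\end{itemize}
The charts in (L2) take values in products of spaces $H^{t-m}$ and
$\A^{t-m}$. The latter account for the uncountably many components of the
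operator groups.

\hd{Lemma 2.2.}{\it Assume (L1) and (L2). Suppose that near every pair of
points the product of $G^t$ has the form
\begin{equation}\label{form}
 xy=\Xi\big(y,\,W(x)\circ\bar y\big),
\end{equation}
where
\begin{itemize}
\item $y\mapsto\bar y\in\D^t$ is smooth;
\item $W$ has finitely many components, each of which is smooth from
$G^{t+r}$ to $\A^{t+r-m}$ for all $r\ge0$ and some fixed $m$ with
$0\le m\le t-n$;
\item $\Xi$ is smooth, with values in a manifold containing $G^t$ as a
submanifold.
\end{itemize}
Then (L3) and (L4) hold.}

\hd{Proof.}Lemma 2.1 shows that the product is $C^r$. For fixed $y$, the map
$w\mapsto w\circ\bar y$ is continuous and affine on each component, so $R_y$
is smooth. Its derivative at $x$ is
\[
 \xi\longmapsto D_2\Xi\big(y,W(x)\circ\bar y\big)\big[(DW(x)\xi)\circ\bar y\big],
\]
to which Lemma 2.1 applies again. For $r\ge1$ and $x\in G^{t+r}$, left
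translation by $x$ is a $C^1$ diffeomorphism of $G^t$. So the implicit
function theorem applies to $xy=e$ and shows that inversion is $C^r$. For
$r=0$ this is part of (L1). \fin

\section{Contact Transformations of the Cosphere Bundle}

Let $\widehat\D^t=\D^t\times H^t$, $t\ge n+1$. A pair $f=(\bar f,u)$, with
$u$ real, is identified with the homogeneous diffeomorphism
$f(\lambda z)=\lambda e^{u(z)}\bar f(z)$ of $T^*M\setminus0$, where $z\in S$
and $\lambda>0$. Thus
\[
 f_1f_2=(\bar f_1\bar f_2,\;u_1\circ\bar f_2+u_2).
\]
By Lemma 2.1 this is a topological group, and it satisfies (L1) and (L2). If
$\bar f_1=(\exp X)\circ f_0$ and $W^\mu=\omega^\mu(X)\circ f_0$, then
\[
 \bar f_1\bar f_2=\exp\sum_\mu(W^\mu\circ\bar f_2)\;V_\mu\circ f_0\circ\bar f_2 .
\]
Hence the product has the form (\ref{form}), with $W=(W^\mu,u_1)$ and $\Xi$ a
superposition. So (L3) and (L4) hold too.

The group acts from the right on 1-forms on $S$ by
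$f^*\beta=e^u\bar f^*\beta$. The contact group
$\D^t_{\theta,0}(T^*M\setminus0)$ of \cite{ES} is the stabilizer
\[
 \D^t_{\theta,0}=\{f\in\widehat\D^t\mid f^*\theta=\theta\}.
\]
For small $v=(X,u)$ put $f_v=(\exp X,u)$ and
\[
 \beta(v)=f_v^*\theta-\theta,\qquad\gamma=u\theta+i_Xd\theta,\qquad h=\theta(X).
\]
Since $\theta\wedge(d\theta)^{n-1}$ is bounded away from zero,
$(X,u)\mapsto(\gamma,h)$ is a bundle isomorphism which is $C_b^\infty$
together with its inverse. We identify $v$ with $(\gamma,h)$ and define
\[
 \PP(v)=\big(\beta(v),\,d\beta(v),\,h-\delta\gamma\big),\qquad
 Y^s=\{(\beta,\beta',q)\in H^s\mid\beta'=d\beta\},
\]
where $\delta$ is the codifferential. The space $Y^s$ is closed in $H^s$.
Because
\[
 d(f^*\theta)=e^u(du\wedge\bar f^*\theta+\bar f^*d\theta),
\]
$\PP$ is a superposition of $v$ and $\nabla v$. It is therefore smooth from
$H^t$ to $Y^{t-1}$.

\hd{Lemma 3.1.}{\it There are an open neighbourhood $O$ of $0$ in $H^{n+1}$
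and an open ball $B$ about $0$ in $Y^n$ such that
$\PP:O\cap H^t\to B\cap Y^{t-1}$ is a diffeomorphism for every $t\ge n+1$.}

\hd{Proof.}By Cartan's formula, $L=D\PP(0)$ is given by
\[
 L(\gamma,h)=(\gamma+dh,\;d\gamma,\;h-\delta\gamma).
\]
Put
\[
 E(\beta,\beta',q)=(1+\Delta)^{-1}(\beta+\delta\beta'-dq,\;\delta\beta+q).
\]
By (S2), $E$ maps $H^{s-1}$ to $H^s$. The identities $d^2=\delta^2=0$ and
$\Delta=d\delta+\delta d$ give $EL=1$, and $LE=1$ on $Y^{s-1}$. The inverse
function theorem now gives $O$ and $B$ for $t=n+1$.

The first order operator $D\PP(v)-L$ has coefficients that are small in
$H^n$. By (S1) we may shrink $O$ and $B$ so that $E\,D\PP(v)$ is invertible
on both $H^n$ and $H^{n+1}$. Then, for $v\in O$,
\begin{equation}\label{reg}
 w\in H^n,\quad D\PP(v)w\in H^n\quad\Longrightarrow\quad w\in H^{n+1}.
\end{equation}
Let $t\ge n+1$ and $m=t-n$, and let $\nabla^\alpha$ be a product of $m$
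covariant derivatives along the $V_\nu$. Suppose $v\in O\cap H^t$ and
$\PP(v)\in H^t$. In
\[
 \nabla^\alpha\PP(v)-D\PP(v)\nabla^\alpha v
\]
the derivatives of order $m+1$ cancel. What remains is a superposition of
derivatives of $v$ of order $\le m$ which vanishes for $v=0$, so it lies in
$H^n$. Applying (\ref{reg}) to $\nabla^\alpha v$ gives $v\in H^{t+1}$.

Likewise, suppose $v\in O\cap H^{t+1}$, $w\in H^t$ and $D\PP(v)w\in H^t$. The
commutator $[\nabla^\alpha,D\PP(v)]w$ involves $w$ to order $m$ and $v$ to
order $m+1$, so it lies in $H^n$. Hence $w\in H^{t+1}$ by (\ref{reg}).

By induction, $\PP$ and its derivatives are bijective at every level. \fin

\hd{Theorem 3.2.}{\it $\{\D^\infty_{\theta,0},\D^t_{\theta,0}\mid t\ge n+1\}$
is an ILH Lie group. Each $\D^t_{\theta,0}$ is a submanifold of
$\widehat\D^t$ modeled on $H^{t+1}$.}

\hd{Proof.}In the chart $\PP$ the contact group is the subspace
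$\{(0,0,q)\}$. Thus it is a submanifold near $e$, and by right translation
everywhere. The map
\[
 f_v\longmapsto(1+\Delta)^{-1}(h-\delta\gamma)\in H^{t+1}
\]
is a chart at $e$ for all $t$ simultaneously.

For density, let $f\in\D^t_{\theta,0}$ and choose $f_i\in\widehat\D^\infty$
with $f_i\to f$. Put $\beta_i=f_i^*\theta-\theta$. Then
$(\beta_i,d\beta_i,0)$ belongs to every $Y^s$, and by (S3) it tends to $0$ in
$Y^{t-1}$. Lemma 3.1 gives $g_i\in\widehat\D^\infty$ with
$g_i^*\theta=f_i^*\theta$ and $g_i\to e$ in $\widehat\D^t$. So
$f_ig_i^{-1}\in\D^\infty_{\theta,0}$ tends to $f$.

The right translates of our chart by elements of $\D^\infty_{\theta,0}$
therefore form an atlas as in (L2). The remaining properties are inherited
from $\widehat\D^t$. \fin

For $f=(\bar f,u)$ and $m\ge1$, let $\jet^mf$ be the finite list of functions
\[
 V^\alpha u\quad(|\alpha|\le m),\qquad
 V^\alpha J^\mu_\nu(\bar f)\quad(|\alpha|\le m-1).
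\]
For $t-m\ge n$ they lie in $\A^{t-m}$ and depend smoothly on
$f\in\widehat\D^t$. By (\ref{chain}), the $m$-jet of $f$ at $z\in S$ in
normal charts is a smooth function of $z$, $\bar f(z)$ and $\jet^mf(z)$, with
bounds independent of the charts.

\section{A Global Symbol for Uniform Fourier Integral Operators}

For $f\in\D^\infty_{\theta,0}$ let $F^q(f)$ be the space of properly
supported classical FIOs of order $q$ associated with the graph of $f$. We
recall two facts from \cite[\S\S25.1--25.3]{Ho}. First,
$F^q(f_1)F^{q'}(f_2)\subset F^{q+q'}(f_1f_2)$.

Second, there is a local normal form. Take coordinates $y$ near $p(z_0)$ and
$x$ near $p(f(z_0))$, and write $f(y,\eta)=(x,\xi)$. Suppose that
$\det\partial x/\partial y\ne0$ at $z_0$. Then $\kappa(y,\eta)=(x,\eta)$ is a
local diffeomorphism, and $\varphi=(y\cdot\eta)\circ\kappa^{-1}$ satisfies
\[
 \varphi_x=\xi,\qquad\varphi_\eta=y,\qquad\det\varphi_{x\eta}\ne0 .
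\]
Microlocally near $z_0$, the elements $A\in F^0(f)$ are the operators with
kernels
\begin{equation}\label{nf}
 (2\pi)^{-n}\int e^{i(\varphi(x,\eta)-y\cdot\eta)}a(x,\eta)\,d\eta,
 \qquad a\sim a_0+a_{-1}+\cdots .
\end{equation}
The homogeneous terms $a_{-j}$ are determined by $A$. Moreover
$A\in F^{-k-1}(f)$ if and only if $a_0,\dots,a_{-k}$ vanish near every point.

Such coordinates can be chosen uniformly. For $z_0\in S$ let $x$ be normal
coordinates at $p(f(z_0))$, and let $v$ be normal coordinates at $p(z_0)$
with $z_0=dv_1$. Put
\[
 y=(v_1+\tfrac\tau2|v|^2,\,v_2,\dots,v_n).
\]

\hd{Lemma 4.1.}{\it For some $\tau\in\{0,\dots,n\}$ we have
$|\det\partial x/\partial y|\ge c$ at $z_0$, where $c>0$ depends only on a
bound for $\jet^1f$.}

\hd{Proof.}Let $(P,Q)$ be the upper block row of the symplectic matrix
$df(z_0)$ in the normal coordinates. Then $\partial x/\partial y=P+\tau Q$.
Since $PQ^T$ is symmetric and $(P,Q)$ has rank $n$,
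\[
 (P+iQ)(P+iQ)^*=PP^T+QQ^T>0 .
\]
So $\det(P+\tau Q)$ is a nonzero polynomial of degree $\le n$ in $\tau$, and
cannot vanish at all of $0,\dots,n$. The bound follows because symplectic
matrices of norm at most a given constant form a compact set. \fin

We call these coordinates {\em adapted} at $z_0$. A class in
$F^0(f)/F^{-k-1}(f)$ is {\em uniform} if, in adapted coordinates, each
derivative of $a_0,\dots,a_{-k}$ at $\kappa(z_0)$ is bounded independently of
$z_0$. The uniform classes form $\U F^{0,k}(f)$, and we put
\[
 \U F^{0,k}=\bigsqcup_{f\in\D^\infty_{\theta,0}}\U F^{0,k}(f),\qquad
 \U\Psi^{0,k}=\U F^{0,k}(e).
\]
A subscript $*$ denotes the invertible elements. This is the condition of
\cite[\S5]{ES} that amplitudes be bounded uniformly over normal charts. We
state it for pairs of charts because $f$ need not be close to $e$. The choice
of phase is immaterial, since one passes between uniformly bounded and
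uniformly nondegenerate phases by stationary phase, which preserves such
bounds.

We use stationary phase in the following form \cite[Theorem 7.7.5]{Ho}. Let
$\operatorname{Im}\Phi\ge0$, and let $Z_0\in\R^N$ be a nondegenerate critical
point of $\Phi$ with $\Phi(Z_0)=0$. For $b$ supported close to $Z_0$,
\begin{equation}\label{sp}
 \lambda^{N/2}\int e^{i\lambda\Phi}b\,dZ\sim
 \sum_{r\ge0}\lambda^{-r}(\Lambda_rb)(Z_0),\qquad
 \Lambda_0=\det\big(\Phi''(Z_0)/2\pi i\big)^{-1/2}.
\end{equation}
Here $\Lambda_r$ has order $\le2r$, and its coefficients are smooth functions
of the derivatives of $\Phi$ at $Z_0$ of order $\le2r+2$.

Fix a cutoff $\chi$ which equals $1$ near $0$ and is supported in
$[0,r_{inj})$. The {\em wave packet} at $z\in T^*M\setminus0$ is
\[
 e_z(x)=\chi(|w|)\,e^{i\psi_z(x)},\qquad
 \psi_z(x)=\langle z,w\rangle+\tfrac i2|z|\,|w|^2,\qquad
 w=\exp_{p(z)}^{-1}x .
\]

\hd{Proposition 4.2.}{\it For $A\in F^0(f)$ and $z\in S$ there is an
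expansion
\begin{equation}\label{symbol}
 \lambda^{n/2}\langle Ae_{\lambda z},e_{f(\lambda z)}\rangle_{L^2(M)}
 \sim\sum_{j\ge0}\lambda^{-j}\sigma_{-j}(A)(z),\qquad\lambda\to\infty .
\end{equation}
The map $\sigma=(\sigma_0,\dots,\sigma_{-k})$ is a linear bijection from
$\U F^{0,k}(f)$ onto $(C_b^\infty)^{k+1}$.}

\hd{Proof.}Let $z$ be near $z_0$. The packet $e_{\lambda z}$ is microlocally
$O(\lambda^{-\infty})$ off the ray through $z$, so we may insert (\ref{nf}).
Replace $\eta$ by $\lambda\eta$. The left side of (\ref{symbol}) becomes
$(2\pi)^{-n}\lambda^{3n/2}$ times an integral over $(x,\eta,y)$. Its
amplitude is $a(x,\lambda\eta)\sqrt{\det g(x)}$ times cutoffs, and its phase
is
\[
 \Phi=-\overline{\psi_{f(z)}(x)}+\varphi(x,\eta)-y\cdot\eta+\psi_z(y).
\]
We have $\operatorname{Im}\Phi>0$ unless $x=p(f(z))$ and $y=p(z)$. There
$\Phi_y=0$ forces $(y,\eta)=z$. So only this point contributes. It is
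critical, and $\Phi$ vanishes at it.

If a complex vector $\dot Z=(\dot x,\dot\eta,\dot y)$ satisfies
$\Phi''\dot Z=0$, then $\dot Z^*(\operatorname{Im}\Phi'')\dot Z=0$. This
gives $\dot x=\dot y=0$, and the $y$-row then gives $\dot\eta=0$. So the
critical point is nondegenerate. By compactness, $|\det\Phi''|$ has a lower
bound depending only on $c$ and a bound for $\jet^2f$.

Call a differential operator on $S$ {\em of weight $r$} if it has order
$\le2r$ and its coefficients at $z$ are smooth functions of $z$ and the
$(2r+2)$-jet of $f$ at $z$. By the Leibniz rule, weights add under
composition. The $m$-jet of $\varphi$ at $\kappa(z)$ is a smooth function of
the $m$-jet of $f$ at $z$. Regard the homogeneous function $a_{-l}\circ\kappa$
as a function on $S$. Then (\ref{sp}) gives (\ref{symbol}), with
\begin{equation}\label{tri}
 \sigma_{-j}(A)=\sum_{l\le j}T_{jl}(a_{-l}\circ\kappa).
\end{equation}
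Here $T_{jl}$ has weight $j-l$, and $T_{jj}$ is multiplication by a function
bounded away from zero. Solving this triangular system gives
\begin{equation}\label{inv}
 a_{-j}\circ\kappa=\sum_{l\le j}T'_{jl}\,\sigma_{-l}(A),
 \qquad T'_{jl}\ \text{of weight }j-l .
\end{equation}
In adapted coordinates, the coefficients of both systems and their
derivatives are bounded independently of $z_0$.

By (\ref{tri}) and (\ref{inv}), the kernel of $\sigma$ is $F^{-k-1}(f)$, and
a class is uniform exactly when its symbol is $C_b^\infty$. Finally let
$b\in C^\infty(S)$, and let $\{\chi_i\}$ be a fine, locally finite partition
of unity on $S$. Sum the operators (\ref{nf}) of order $-j$, cut off to their
charts, with $a_{-j}\circ\kappa=T_{jj}^{-1}\chi_ib$. The sum lies in
$F^{-j}(f)$ and has $\sigma_{-j}=b$. Induction on $j$ gives surjectivity.
\fin

For $f_1,f_2\in\D^\infty_{\theta,0}$ and $z\in S$, consider the {\em data}
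\[
 \mathbf d_j(z)=\big(z,\ \bar f_2z,\ \bar f_1\bar f_2z,\
 \jet^{2j+2}f_1(\bar f_2z),\ \jet^{2j+2}f_2(z)\big)\in
 S\times S\times S\times\R^{N_j}.
\]

\hd{Proposition 4.3.}{\it For every $K>0$ there are $C_b^\infty$ functions
$C^{jlm}_{\alpha\beta}$ on $S\times S\times S\times\R^{N_j}$ with the
following property. Let $A_i\in F^0(f_i)$, where $\sup|\jet^{2k+2}f_i|<K$,
and put $a=\sigma(A_1)$, $b=\sigma(A_2)$. Then for $j\le k$
\begin{equation}\label{prod}
 \sigma_{-j}(A_1A_2)=\sum_{|\alpha|+|\beta|+2l+2m\le2j}
 C^{jlm}_{\alpha\beta}(\mathbf d_j)\;
 \big((V^\alpha a_{-l})\circ\bar f_2\big)\;V^\beta b_{-m}.
\end{equation}
The only term containing $b_{-j}$ is
$C_j(\mathbf d_j)\,(a_0\circ\bar f_2)\,b_{-j}$, and
$|C_j(\mathbf d_j)|\ge c_K>0$.}

\hd{Proof.}Fix $z_0\in S$. Choose coordinates $(x,y)$ adapted to $f_1$ at
$\bar f_2z_0$, and source coordinates $y'$ adapted to $f_2$ at $z_0$. Use $y$
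as target coordinates for $f_2$; this does not affect the bound in Lemma 4.1.
Insert the normal forms of $A_1$ and $A_2$ into (\ref{symbol}). We obtain
$(2\pi)^{-2n}\lambda^{5n/2}$ times an integral over $(x,\eta,y,\eta',y')$,
with phase
\[
 -\overline{\psi_{f_1f_2(z)}(x)}+\varphi_1(x,\eta)-y\cdot\eta
 +\varphi_2(y,\eta')-y'\cdot\eta'+\psi_z(y').
\]
Vanishing of the imaginary part fixes $x$ and $y'$. Stationarity in $y'$,
$\eta'$ and $y$ then fixes $\eta'$, $y$ and $\eta$, in this order. The result
is $(y',\eta')=z$, $(y,\eta)=f_2(z)$, which is a critical point with critical
value $0$.

The same steps show that it is nondegenerate. A null vector of the Hessian
has $\dot x=\dot y'=0$, as before. The $y'$-row gives $\dot\eta'=0$. The
$\eta'$-row gives $(\varphi_2)_{\eta'y}\dot y=0$, so $\dot y=0$. The $y$-row
gives $\dot\eta=0$. Again the determinant is bounded below by compactness.

By (\ref{sp}), $\sigma_{-j}(A_1A_2)(z)$ is a sum over $r+l'+m'=j$. In each
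term at most $2r$ derivatives fall on the amplitudes of degrees $-l'$ and
$-m'$, and the coefficient depends on the $(2r+2)$-jets of $f_1$ at
$\bar f_2z$ and of $f_2$ at $z$. Substitute (\ref{inv}) for the two
amplitudes. Then $a_{-l}$ and $b_{-m}$ together carry at most
\[
 2r+2(l'-l)+2(m'-m)=2(j-l-m)
\]
derivatives, and only jets of order $\le2j+2$ occur. This is a local formula
of the form (\ref{prod}). In it, $C_j$ is the leading stationary phase factor
of the present integral divided by those of $A_1$ and $A_2$. So it is bounded
away from zero.

The coefficient functions of the local formula depend only on the three
coordinate systems. The formula holds whenever the three base points lie in
the charts and the two determinants of Lemma 4.1 are nonzero. Hence there is
an $\varepsilon=\varepsilon(K)>0$ such that the formula holds for all data in
the $\varepsilon$-ball about $\mathbf d_j(z_0)$, whichever $f_1,f_2,z$ they
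come from. On this ball the coefficients are smooth, and each of their
derivatives has a bound depending only on $K$.

Cover the set of all occurring data by a uniformly locally finite family of
such balls. Combine the local formulas by cutoffs which have uniformly
bounded derivatives and sum to $1$ on this set. This gives (\ref{prod}).
Taking $A_2\in F^{-j}(f_2)$ shows that the local versions of $C_j$ agree at
all occurring data, so the lower bound is preserved. \fin

In particular, $\U F^{0,k}$ is closed under composition.

\section{The ILH Lie Group $(\U\Psi^{0,k})_*$}

For $\Psi$DOs, the norms of \cite[\S6]{ES} refer to the {\em normal symbol}
\[
 a(x,\xi)\sim A\big(\chi(|w|)e^{i\langle\xi,w\rangle}\big)(x),
 \qquad w=\exp_x^{-1}(\cdot).
\]
In normal coordinates at a point write $\exp_xw=x+w+\rho(x,w)$. Then
$\rho=O(|w|^2)$ and $\rho(0,w)=0$. By the usual change of variables formula
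\cite[\S18.1]{Ho}, the standard symbol of $A$ in this chart is
\begin{equation}\label{loc}
 a^{loc}(x,\xi)\sim\sum_\beta\frac1{\beta!}\,\partial_\xi^\beta a(x,\xi)\,
 D_w^\beta e^{i\rho(x,w)\cdot\xi}\big|_{w=0}.
\end{equation}
This relation is triangular, with bounded coefficients and the identity on
the diagonal. So $(a_0,\dots,a_{-k})|_S$ identifies $\U\Psi^{0,k}$ with
$(C_b^\infty)^{k+1}$. The completion defined in \cite{ES} is
\[
 \U\Psi^{0,k,s}=\A^{s+k}\times\A^{s+k-1}\times\dots\times\A^s .
\]

\hd{Lemma 5.1.}{\it The normal symbol $c$ of $AB$ is given by
\[
 c_{-j}=\sum_{r+l+m=j}B_{rlm}(a_{-l},b_{-m}).
\]
Here $B_{0lm}$ is the pointwise product, and $B_{rlm}$ is a bidifferential
operator with $C_b^\infty$ coefficients, of order $\le r$ in each argument.}

\hd{Proof.}At $x=0$ the normal and standard symbols coincide, so
\[
 c(0,\xi)\sim\sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha a(0,\xi)\,
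 D_x^\alpha b^{loc}(0,\xi).
\]
Insert (\ref{loc}). A term with $q$ factors coming from $\rho\cdot\xi$ lowers
the degree by $r=|\alpha|+|\beta|-q$. It vanishes unless each of these
factors receives at least two $w$-derivatives and one $x$-derivative. Hence
$a$ is differentiated $|\alpha|\le r$ times, and $b$ at most
$|\beta|+|\alpha|-q=r$ times. When the result is written in covariant
derivatives, the coefficients are universal polynomials in $\xi$, the
curvature and its derivatives. \fin

\hd{Theorem 5.2.}{\it For $s\ge n$, $(\U\Psi^{0,k,s})_*$ is the open set
$\{\inf|a_0|>0\}$, and it is a smooth Hilbert Lie group. These groups form an
ILH Lie group with limit $(\U\Psi^{0,k})_*$.}

\hd{Proof.}By Lemma 5.1, every factor in $c_{-j}$ lies in $\A^{s+k-j}$. So
the product extends smoothly to $\U\Psi^{0,k,s}$, and it is associative by
density. Since $c_0=a_0b_0$, a unit has $\inf|a_0|>0$.

Conversely, let $\inf|a_0|>0$. The equation $c=(1,0,\dots,0)$ can be solved
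successively for $b_0,\dots,b_{-k}$, dividing only by $a_0$. By (S3) the
solution is smooth in $a$, and $\inf|b_0|>0$. A monoid in which every element
has a right inverse is a group. Properties (L1)--(L4) are now immediate. \fin

\section{The ILH Lie Group of Invertible Fourier Integral Operators}

By Proposition 4.2, the map $A\mapsto(f,\sigma(A))$ identifies $\U F^{0,k}$
with $\D^\infty_{\theta,0}\times(C_b^\infty)^{k+1}$. For $t\ge n+2(k+1)$ we
define
\begin{equation}\label{G}
 (\U F^{0,k,t})_*=G^t=\D^t_{\theta,0}\times
 \Big\{a\in\prod_{j=0}^k\A^{t-2-2j}\ \Big|\ \inf|a_0|>0\Big\}.
\end{equation}

\hd{Proposition 6.1.}{\it Composition of operators extends to $G^t$. It makes
$\{G^\infty,G^t\}$ an ILH Lie group, and $G^\infty=(\U F^{0,k})_*$.}

\hd{Proof.}By Theorem 3.2, $G^t$ is a smooth Hilbert manifold, the inclusions
are smooth, $G^\infty$ is dense, and (L2) holds.

On the open set where $\sup|\jet^{2k+2}f_i|<K$, define
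$(f_1,a)(f_2,b)=(f_1f_2,c)$, with $c_{-j}$ the right side of (\ref{prod}).
All the functions
\[
 \jet^{2j+2}f_i,\qquad V^\alpha a_{-l},\qquad V^\beta b_{-m}
\]
that occur in $c_{-j}$ lie in $\A^{t-2-2j}$, and $t-2-2j\ge n$. Let
$W(f_1,a)$ consist of the functions $W^\mu$ of section 3, the list
$\jet^{2k+2}f_1$, and the $V^\alpha a_{-l}$. Then $c_{-j}$ is a superposition
in $\A^{t-2-2j}$. Its arguments are components of $W(f_1,a)\circ\bar f_2$ and
functions depending smoothly on $(f_2,b)$. Also $\inf|c_0|>0$, because the
lower bound for $C_j$ persists by density.

So the product has the form (\ref{form}), and it is continuous by Lemma 2.1.
On the dense set $G^\infty$ it is composition of operators. Therefore it does
not depend on $K$, it is associative, and $(e,\sigma(I))$ is a unit element.
Note that $\sigma_0(I)=\pi^{n/2}$.

To find a right inverse $(f^{-1},b)$ of $(f,a)$, solve
$c_{-j}=\sigma_{-j}(I)$ successively for $b_0,\dots,b_{-k}$. Each step
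divides by $C_j(\mathbf d_j)\,(a_0\circ\bar f^{-1})$, which is bounded away
from zero. By Lemma 2.1 and (S3), the solution lies in $G^t$ and depends
continuously on $(f,a)$. Hence $G^t$ is a topological group, and Lemma 2.2
gives (L3) and (L4).

It follows that $G^\infty$ consists of invertible elements of $\U F^{0,k}$.
Conversely, (\ref{prod}) with $j=0$ shows that every invertible element has
$\inf|\sigma_0|>0$. \fin

We can now state the main result. It contains the assertions of
\cite[Theorem 7.12]{ES}, for the completions (\ref{G}).

\hd{Theorem 6.2.}{\it Let $(M^n,g)$ be an open Riemannian manifold with $(I)$
and $(B_\infty)$, and let $k\ge0$ be an integer.
\begin{enumerate}
\item $\{\D^\infty_{\theta,0},\D^r_{\theta,0}\mid r\ge n+1\}$ is an ILH Lie
group.
\item $\{(\U\Psi^{0,k})_*,(\U\Psi^{0,k,s})_*\mid s\ge n\}$ is an ILH Lie
group whose members $(\U\Psi^{0,k,s})_*$ are smooth Hilbert Lie groups.
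\item $\{(\U F^{0,k})_*,(\U F^{0,k,t})_*\mid t\ge n+2(k+1)\}$ is an ILH Lie
group. With $s=t-2(k+1)$ and any $r\ge0$, the following hold.
\begin{enumerate}
\item $(\U F^{0,k,t})_*$ is a smooth Hilbert manifold modeled on
$H^{t+1}\times(\U\Psi^{0,k,s})_*$. The model space of each component is
$H^{t+1}\oplus H^{s+k}\oplus H^{s+k-1}\oplus\dots\oplus H^s$.
\item The inclusion $(\U F^{0,k,t+1})_*\subset(\U F^{0,k,t})_*$ is smooth.
\item Multiplication is a $C^r$ map
$(\U F^{0,k,t+r})_*\times(\U F^{0,k,t})_*\to(\U F^{0,k,t})_*$.
\item Inversion is a $C^r$ map $(\U F^{0,k,t+r})_*\to(\U F^{0,k,t})_*$.
\item Every right translation of $(\U F^{0,k,t})_*$ is smooth.
\end{enumerate}
\end{enumerate}}

\hd{Proof.}Everything except the form of the model space is contained in
Theorems 3.2 and 5.2 and Proposition 6.1. By (\ref{G}), each component is
modeled on $H^{t+1}\oplus\bigoplus_jH^{t-2-2j}$. The isomorphisms
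\[
 (1+\Delta)^{(k-j)/2}:H^{t-2-2j}\longrightarrow H^{s+k-j},
\]
which do not depend on $t$, carry this space to the one in 3(a). That space
is also the model space of $H^{t+1}\times(\U\Psi^{0,k,s})_*$. \fin

It remains to explain why the weights in (\ref{G}) differ from those used in
\cite[\S7]{ES}.

\hd{Proposition 6.3.}{\it Let $n\ge2$, $k\ge1$ and $s\ge n$. No group
topology on $(\U F^{0,k})_*$ induces on $(\U\Psi^{0,k})_*$ the topology of
$\U\Psi^{0,k,s}$.}

\hd{Proof.}Take normal coordinates $v$ at a point $x_0$. Let $\phi$ be the
time one map of a compactly supported vector field that equals
$\frac12v_2^2\,\partial/\partial v_1$ near $x_0$. The pullback $\phi^*$
defines an element of $(\U F^{0,k})_*$. For $b\in C_c^\infty(S)$, let $P_b$
have normal symbol $(b,0,\dots,0)$.

By the change of variables formula, the term of degree $-1$ in the normal
symbol of $(\phi^*)^{-1}P_b\,\phi^*$ is $Qb$, transported by the cotangent
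lift of $\phi$. Here $Q$ is a differential operator of order at most two, and
over $x_0$
\[
 Qb=-\tfrac i2\,\xi_1\,\partial_{\xi_2}^2b .
\]
At $\xi=dv_1$ the direction $\partial_{\xi_2}$ is tangent to $S$. So $Q$ has
order exactly two on $S$, and it is unbounded from $H^{s+k}$ to $H^{s+k-1}$.
Choose $b_i\to0$ in $H^{s+k}$ with $\|Qb_i\|_{H^{s+k-1}}\ge1$. Then
$I+P_{b_i}\to I$ in $(\U\Psi^{0,k,s})_*$, but the conjugates by $\phi^*$ do
not tend to $I$. \fin

\hd{Remarks.}

\noindent 1. For $f=e$, compare $\sigma$ with the normal symbol by
(\ref{tri}), (\ref{inv}) and (\ref{loc}). In both directions, lowering the
degree by $r$ costs at most $2r$ derivatives. Hence the kernel $N^t$ of
$G^t\to\D^t_{\theta,0}$ admits continuous inclusions
\[
 (\U\Psi^{0,k,s+k})_*\subset N^t\subset(\U\Psi^{0,k,s})_*,\qquad s=t-2(k+1).
\]
They are equalities for $k=0$. For every $k$, (\ref{seq}) is therefore an
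exact sequence of topological groups whose outer terms carry the inverse
limit topologies of \cite{ES}. It has the continuous global section
$f\mapsto(f,1,0,\dots,0)$.

\smallskip
\noindent 2. As in \cite{ES}, $G^t$ is the completion of $(\U F^{0,k})_*$ in
the right uniform structure of level $t$. Indeed, by (L4) with $r=0$, the
$x$-derivative of $xy$ is bounded near $(I,I)$. So $\|xy-y\|\le C\|x\|$ in a
chart centred at $I$. After a right translation, the tail of a right Cauchy
sequence lies in a small closed ball of this chart. By the inequality it is
Cauchy there, so it converges.

\smallskip
\noindent 3. One may replace $\D^t_{\theta,0}$ by its identity component
throughout. The domain of the chart in Theorem 3.2 is connected at every
level, so it generates this open subgroup, and the proofs are unchanged.

\end{document}
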